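\documentclass[leqno,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Unirationality of special cubic fourfold loci]{Unirationality of moduli
spaces of special cubic fourfolds without computer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

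\begin{abstract}
Nuer proved, with the help of \textit{Macaulay2}, that Hassett's divisors $\CC_d$
are unirational for $12\le d\le 44$, $d\ne42$. We give a proof that uses no
machine computation. Serre duality replaces the calculation of normal bundles.
Ten of the eleven discriminants then come from one construction, the smoothing
of the image of $\PP^2$ under the reciprocals of six linear forms. The remaining
one, $d=36$, comes from seven-nodal scrolls on a determinantal cubic. The
unirationality of the moduli spaces of K3 surfaces of degrees $14$, $26$ and
$38$ follows.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we give a proof by hand of Nuer's unirationality theorem for
special cubic fourfolds \cite{Nue}. Let $X\subset\PP^5$ be a smooth complex cubic
fourfold with hyperplane class $h$. One says that $X$ is special of discriminant
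$d$ if $h^2$ lies in a saturated rank two lattice of algebraic classes of
discriminant $d$. Hassett \cite{Has} showed that such cubics form an irreducible
divisor $\CC_d$ in moduli for each $d>6$ with $d\equiv0,2\pmod 6$.

Nuer parametrizes $\CC_d$ by finding a surface $S$ in its generic member. For
each family of surfaces he needs to know that $S$ embeds in $\PP^5$, that it lies
on a smooth cubic $X$, and that $h^0(\II_S(3))$ and $h^0(N_{S/X})$ are as small
as possible. These facts are checked case by case on random examples in
\textit{Macaulay2}. We obtain the following descriptions without such checks.
Here $(a;m_1,\dots,m_p)$ is the class $aL-\sum m_iE_i$ on a blow-up of $\PP^2$,
and exponents denote repetition.

\begin{Thm}\label{descriptions}
For each $d$ in Table \ref{table}, the generic member of $\CC_d$ contains the
blow-up of $\PP^2$ at $p$ general points, embedded by $|H|$. The generic member
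of $\CC_{44}$ contains a Fano model of an Enriques surface. The generic member of
$\CC_{36}$ contains a rational scroll of degree $9$ with seven nodes.
\end{Thm}

\begin{table}[ht]
\caption{Rational surfaces of degree $10$ (left) and $9$ (right)}\label{table}
\begin{tabular}{|c|c|l||c|c|l|}\hline
$d$&$p$&$H$&$d$&$p$&$H$\\\hline
14&14&$(6;2^4,1^{10})$&12&13&$(5;2,1^{12})$\\
20&13&$(7;3,2^6,1^6)$&18&12&$(6;2^5,1^7)$\\
26&12&$(7;2^9,1^3)$&24&11&$(7;3,2^7,1^3)$\\
32&11&$(9;3^6,2^4,1)$&30&10&$(7;2^{10})$\\
38&10&$(10;3^{10})$&&&\\\hline
\end{tabular}
\end{table}

All these surfaces move in unirational families, and this gives the main theorem.

\begin{Thm}[{\cite[Theorem 1.2]{Nue}}]\label{main}
The divisor $\CC_d$ is unirational for
\[d=12,14,18,20,24,26,30,32,36,38,44.\]
\end{Thm}

\begin{Cor}\label{K3}
The moduli space $\NN_d$ of polarized K3 surfaces of degree $d$ is unirational
for $d=14,26,38$.
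\end{Cor}

Theorem \ref{main} and Corollary \ref{K3} are Nuer's statements in full. Theorem
\ref{descriptions} recovers only part of his accompanying Theorem 1.1, namely one
of his surfaces for every $d\ne36$. We do not reprove the alternative rows of his
table, and for $d=36$ we use a scroll in place of his smooth surface of degree
$12$.

The proof rests on two observations. First, by Serre duality the required bound
on $h^0(N_{S/X})$ follows from the vanishing of $H^1(N_{S/\PP^5}(-3))$, in which
$X$ does not appear. This vanishing is automatic for the surfaces of Table
\ref{table} and for the Enriques surface. Second, all these surfaces are
smoothings of the image of $(1/\ell_1:\dots:1/\ell_6)$ for six lines $\ell_i$ in
the plane, whose cohomology can be read off from the lines. The cones over
rational normal quartics on this image can each be smoothed in two ways, and
changing one choice changes $d$ by $6$.

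The count of pairs $S\subset X$ is the one used in \cite{Has,Nue}. The duality is
an elementary form of the duality in Kuznetsov's category \cite{KM}, to which
Nuer relates his surfaces of degree $10$. The singular surfaces we start from are
reciprocal planes, known to be arithmetically Cohen--Macaulay by \cite{PS}. That
an Enriques surface can acquire a quartic singularity and become a Coble surface
is classical, and its relevance to cubic fourfolds is discussed in
\cite{DM,Nue}. The smoothing technique is that of \cite{Wah,LP}. Truong
\cite{Tru} classified the arithmetically Cohen--Macaulay surfaces of degree $10$
and sectional genus $6$, partly by computer. Nodal scrolls in cubic fourfolds were
studied by Hassett and Tschinkel \cite{HT}, and by Farkas and Verra \cite{FV18}
for $d=26$. For $d=42$, Lai \cite{Lai} found eight-nodal scrolls of degree $9$ with
computer assistance; see also \cite{FV21,RS}. Like Nuer, we use Verra's
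parametrization of Enriques surfaces \cite{Ver}.

\section{Review: the divisors $\CC_d$ and a criterion for dominating them}

We use the following facts about the divisors $\CC_d$.

\begin{Thm}[{\cite[Theorem 1.0.1 and Section 4.1]{Has}}]\label{hassett}
The locus $\CC_d$ is nonempty exactly when $d>6$ and $d\equiv0,2\pmod6$, and it
is then irreducible of dimension $19$. The very general member of $\CC_8$
contains a plane $P$, and its lattice of algebraic classes is $\Z h^2+\Z P$, with
$P^2=3$.
\end{Thm}

By a \emph{nodal surface} we mean an immersion $S\to\PP^5$ of a smooth connected
projective surface which is injective apart from $\delta\ge0$ transverse double
points. Write $N$ for its normal bundle and $H$ for its hyperplane class. If a
cubic $X$ contains the image of $S$ and is smooth along it, then
\begin{equation}\label{normal}
0\to N_{S/X}\to N\to\OO_S(3)\to0,\qquad \det N_{S/X}=\omega_S(3).
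\end{equation}
The self-intersection of $S$ in $X$ is
\begin{equation}\label{self}
[S]^2=c_2(N_{S/X})+2\delta=6H^2+3H.K_S+K_S^2-\chi_{\rm top}(S)+2\delta .
\end{equation}
We put $\Delta=3[S]^2-(H^2)^2$.

\begin{Prop}\label{criterion}
Let $B$ be an irreducible family of pairs $(S,X)$, where $S$ is a nodal surface
with $\Delta\neq0$ and $X$ is a cubic containing it and smooth along it. Assume
that
\begin{enumerate}
\item[(a)] $H^1(N(-3))=0$ for the general member;
\item[(b)] the pairs of subvarieties of $\PP^5$ so obtained depend on at least
$55+\chi(N)-\chi(\OO_S(3))$ parameters.
\end{enumerate}
Then the general $X$ is smooth, and $B$ dominates $\CC_{\Delta/k^2}$ for some
integer $k$.
\end{Prop}

\begin{proof}
As $N_{S/X}$ has rank two, $N_{S/X}^*\otimes\omega_S=N_{S/X}(-3)$. By Serre
duality, \eqref{normal} and (a),
\[h^1(N_{S/X})=h^1(N_{S/X}(-3))\le h^0(\OO_S)+h^1(N(-3))=1.\]
So the surfaces of the family lying in a fixed general $X$ depend on at most
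$h^0(N_{S/X})\le\chi(N)-\chi(\OO_S(3))+1$ parameters. By (b), the cubics $X$ form
a family of dimension at least $54$ in $\PP^{55}$.

If they were all singular, they would be dense in the discriminant hypersurface,
so some $X$ would be a very general nodal cubic. Its blow-up at the node is the
blow-up of $\PP^4$ along a $(2,3)$ complete intersection of Picard rank one. The
rational algebraic classes in its $H^4$ therefore have the orthogonal basis
$h^2,E^2$, where $E$ is the exceptional quadric and $E^4=-2$. Since $S$ misses
the node, $[S]$ would be proportional to $h^2$, contradicting $\Delta\ne0$.

Thus the general $X$ is smooth and lies in one of the finitely many
$\CC_{\Delta/k^2}$. The image of $B$ in moduli has dimension at least $54-35=19$,
so it is dense in one of them.
\end{proof}

\section{Explicit descriptions of $\CC_d$ for $d\ne36$}\label{lines}

\subsection{A cohomological condition}
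For a surface $S\subset\PP^5$ consider the open condition
\begin{equation}\tag{$*$}
\begin{gathered}
H^1(\OO_S)=H^2(\OO_S)=H^1(\OO_S(1))=0,\\
H^1(\II_S(1))=H^1(\II_S(2))=0,\qquad h^0(\II_S(2))\le1.
\end{gathered}
\end{equation}
It implies that $S$ is nondegenerate and that $\II_S$ is $3$-regular. In
particular $S$ is cut out by cubics, and $h^0(\II_S(3))=56-\chi(\OO_S(3))$.

\begin{Lem}\label{acm}
Let $S$ be smooth and connected and satisfy $(*)$. Then the general cubic
containing $S$ is smooth along $S$, and $H^1(N(-3))=0$.
\end{Lem}

\begin{proof}
The cubics through $S$ generate the rank three bundle $N^*(3)$, so a general one
gives a nowhere vanishing section. This is the first claim.

By $(*)$, regularity and Kodaira vanishing, $H^1(\II_S(k))=H^1(\OO_S(k))=0$ for
all $k$. The ideal $I\subset A=\C[z_0,\dots,z_5]$ of $S$ thus has a free
resolution
\[0\to F_3\xrightarrow{d_3}F_2\xrightarrow{d_2}F_1\to I\to0,\]
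with $F_3$ generated in degrees at most $5$. The complex
$F_1^*\to F_2^*\to F_3^*$ is exact, and its cokernel is
$\bigoplus_kH^0(\omega_S(k))$ up to a shift.

The group $H^1(N(-3))$ consists of the locally trivial classes in
$\Ext^1(\II_S,\OO_S(-3))$. By the vanishings above, such a class is represented
by a map $\varphi\colon F_2\to A(-3)$ with $\varphi d_3\equiv0$ modulo $I$. It is
enough to find a representative with $\varphi d_3=0$, since $\varphi$ then factors
through $d_2$. The entries of $\varphi d_3$ have degree at most $2$, so we are
done if $S$ lies on no quadric.

Otherwise $\varphi d_3=Q\eta$, where $Q$ is the quadric through $S$. Near a
general point $z\in S$, local triviality gives
$\varphi=\psi d_2+\sum f_i\varphi_i$ with $f_i\in\II_S$. Hence
$Q\eta=\sum f_i\varphi_id_3$. Differentiate at $z$ and evaluate on $\ker d_3(z)$.
Since $dQ(z)\ne0$, we find that $\eta$ vanishes on $\ker d_3(z)$. So the image of
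$\eta$ in $\bigoplus_k H^0(\omega_S(k))$ is zero, that is, $\eta=\varphi'd_3$ for
some $\varphi'$. Now replace $\varphi$ by $\varphi-Q\varphi'$.
\end{proof}

\subsection{Six lines}
Take six lines $\ell_1,\dots,\ell_6$ in $\PP^2$ having $\eps\in\{0,1\}$ triple
points and otherwise only double points. Let $\widetilde S_0$ be the blow-up of
these $15-2\eps$ points. The proper transforms $L_i$ of the lines are disjoint.
Of them, $6-3\eps$ have self-intersection $-4$ and the rest have
self-intersection $-3$. The quintics $\prod_{j\ne i}\ell_j$ are sections of
$H=5L-\sum(\mu_x-1)E_x$, where $\mu_x$ is the number of lines through $x$, and
\[H^2=10-\eps,\qquad H.K=-\eps,\qquad K^2=2\eps-6,\qquad H.L_i=0.\]
These quintics define the map $(1/\ell_1:\dots:1/\ell_6)$. Let
$S_0\subset\PP^5$ be its image.

\begin{Lem}\label{reciprocal}
The surface $S_0$ is the normal surface obtained by contracting the curves $L_i$.
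It satisfies $(*)$, and $H^2(T_{S_0})=0$.
\end{Lem}

\begin{proof}
Off the six lines, the map is a linear embedding followed by the standard Cremona
transformation. At a double point $x$, say with $\ell_1=u$ and $\ell_2=uv$ in a
chart of the blow-up, it is
\[(1:1/v:u/\ell_3:\dots:u/\ell_6).\]
At a triple point the third entry becomes $1/(1+v)$. So the map is an injective
immersion off $\bigcup L_i$. It sends $L_i$ to the $i$-th coordinate point, and
$E_x$ to a coordinate line or to a smooth conic in a coordinate plane.

Contracting $L_i$ gives a cone over a rational normal curve of degree
$n=-L_i^2$, with cotangent space $H^0(\OO_{L_i}(-L_i))=H^0(\OO_{\PP^1}(n))$.
There are $n+1$ points $L_i\cap E_x$. The section induced by the affine
coordinate $\ell_i/\ell_j$ vanishes at all of them except the one with
$x\in\ell_j$. These sections span, which proves the first claim. The
singularities are rational, so cohomology can be computed on $\widetilde S_0$.
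In particular $H^1(\OO_{S_0})=H^2(\OO_{S_0})=0$.

A section of $H$ is constant on each $L_i$. After subtracting a combination of
our six quintics it vanishes on all six lines, and so is zero. Thus
$h^0(H)=6=\chi(H)$, which gives $H^1(\II_{S_0}(1))=H^1(\OO_{S_0}(1))=0$. Then
$\OO_{S_0}$ is $2$-regular, and $h^0(2H)=\chi(2H)=21-\eps$. A quadric through the
coordinate points and the images of the $E_x$ is zero if $\eps=0$, and is a
multiple of the equation of the conic if $\eps=1$. Hence
$h^0(\II_{S_0}(2))=\eps$ and $H^1(\II_{S_0}(2))=0$. This proves $(*)$.

Finally, $H^2(T_{S_0})$ is dual to $\Hom(T_{S_0},\omega_{S_0})$. On the smooth
locus, a nonzero element of the latter is a section of
$\Omega\otimes\omega=T\otimes\omega^{2}$. The sextic $\ell_1\cdots\ell_6$ is a
section of $\omega^{-2}$, and the product is a nonzero vector field, which
extends to $S_0$ by normality. But a connected group of automorphisms of $S_0$
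lifts to the minimal resolution $\widetilde S_0$ and preserves its negative
curves. It therefore acts on $\PP^2$ preserving each of the six lines, and is
trivial.
\end{proof}

\subsection{Smoothing}
We use two standard results.
\begin{itemize}
\item If a normal projective surface has $H^2(T)=0$, then any deformations of its
singular points are induced by a deformation of the surface
\cite[Proposition 6.4]{Wah}.
\item The cone over a twisted cubic has a smoothing whose Milnor fibre has Euler
characteristic $2$. The cone over a rational normal quartic has one smoothing
whose Milnor fibre has Euler characteristic $2$, and another for which it is $1$
\cite[Section 8]{Pin}, \cite{Wah}.
\end{itemize}

Choose $0\le j\le6-3\eps$, and smooth $S_0$ using the second smoothing at exactly
$j$ of the quartic cones. Since $H^2(\OO_{S_0})=H^1(\OO_{S_0}(1))=0$, the line
bundle $\OO(1)$ and its sections extend. We obtain a smooth surface
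$S\subset\PP^5$ that satisfies $(*)$ and has the Hilbert polynomial of $S_0$. Each
$L_i$ has Euler characteristic $2$, so
$\chi_{\rm top}(S)=\chi_{\rm top}(\widetilde S_0)-j$. Noether's formula and
\eqref{self} give
\begin{equation}\label{invariants}
H^2=10-\eps,\quad H.K_S=-\eps,\quad K_S^2=2\eps-6+j,\quad \Delta=8+4\eps+6j.
\end{equation}
Discarding the case $\eps=j=0$, we get $\Delta=14,20,26,32,38,44$ for $\eps=0$,
and $\Delta=12,18,24,30$ for $\eps=1$. The Euler and normal sequences give
$\chi(N)=35-\chi(T_S)=45-2K_S^2$.

\subsection{The families of pairs}\label{families}
Suppose that $K_S^2<0$. Since $H.K_S\le0$, we have $h^0(2K_S)=0$, and $S$ is
rational by Castelnuovo's criterion. It is therefore a specialization of blow-ups
of $\PP^2$ at $p=9-K_S^2$ distinct points, and the embedding deforms along with
it as above. Hence $H$ embeds the blow-up at $p$ general points as a surface
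satisfying $(*)$. The points and a basis of $H^0(H)$ vary in a rational variety,
and the embedded surfaces depend on $2p+35-8=\chi(N)$ parameters.

In the remaining case $\Delta=44$, we have $K_S^2=H.K_S=0$. By the Hodge index
theorem $K_S$ is numerically trivial, so $S$ is an Enriques surface. Its
polarization is very ample of degree $10$, so $S$ is a Fano model. Verra
\cite{Ver} proved that the $10$-dimensional moduli space of such polarized
surfaces is irreducible and unirational; see also \cite[Theorem 1.1]{CDGK}. The
parametrization is by Enriques sextics carrying curves whose sum is the
polarization, so $H$ is defined on the parametrizing family. Choosing a basis of
$H^0(H)$, we get an irreducible unirational family of embedded surfaces. It
depends on $10+35=\chi(N)$ parameters, and its general member satisfies $(*)$.

In each case the cubic forms through $S$ make up a vector bundle of rank
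$56-\chi(\OO_S(3))$ over the family. By Lemma \ref{acm}, Proposition
\ref{criterion} applies to an open subset $B$ of this bundle. By Theorem
\ref{hassett} we have $k^2=1$, except possibly when $\Delta=32$ and $B$ dominates
$\CC_8$.

In that case, a very general $X$ would contain a plane $P$ with $[S]=4h^2-2P$, so
that $[S].P=-2$. Let $\Gamma$ be the divisorial part of the scheme $S\cap P$ in
$P$, possibly empty. Its degree $e$ is at most $3$, because $S$ is cut out by
cubics. The residual intersection formula \cite[Theorem 9.2]{Ful}, adjunction and
the Hodge index theorem give
\[[S].P\ \ge\ (K_S+3H).\Gamma-e^2\ =\ -(\Gamma^2)_S\ \ge\ -e^2/10\ >\ -1,\]
a contradiction. This establishes the following.

\begin{Thm}\label{ten}
For $d=12,14,18,20,24,26,30,32,38,44$, the divisor $\CC_d$ is dominated by a
unirational family of pairs $(S,X)$. Here $S$ is a blow-up of $\PP^2$ at general
points with the invariants \eqref{invariants} or, for $d=44$, a Fano model of an
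Enriques surface.
\end{Thm}

\subsection{The polarizations}\label{polarizations}
This subsection identifies $H$ with the class in Table \ref{table}. It is not
needed for Theorem \ref{main}.

Write $H=(a;m_1,\dots,m_p)$ with $m_1\ge\dots\ge m_p\ge1$. Here
$10\le p\le14-\eps$ and $\sum m_i=3a-\eps$. Put $m=m_3$. After quadratic
transformations we may assume that $c=a-m_1-m_2-m\ge0$. Expanding $H^2+mH.K_S$
gives
\begin{equation}\label{noether}
10-\eps(m+1)=ac+(a-m_1)(m_1-m)+(a-m_2)(m_2-m)+\sigma,
\end{equation}
where $\sigma=\sum_{i>3}m_i(m-m_i)$. All terms on the right are nonnegative. When
$c=0$, the right side equals $2(m_1m_2-m^2)+\sigma$.

\emph{Case $m=1$.} Then $p=2a+c+3-\eps$, and $a\ge5$ because the sectional genus
is $6-\eps$. So $a=5$ and $c\le1$. The genus then forces $\eps=1$ and
$H=(5;2,1^{12})$.

\emph{Case $m\ge2$, $c>0$.} Then $a\ge7$, and \eqref{noether} forces $c=1$,
$m_1=m$ and $a=3m+1\le10$. We get $(7;2^9,1^3)$, $(7;2^{10})$ and $(10;3^{10})$.

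\emph{Case $m=2$, $c=0$.} Then $\sigma$ counts the $m_i$ equal to $1$, and
$m_1m_2\le9-2\eps$. For $\eps=1$ we get $(6;2^5,1^7)$ and $(7;3,2^7,1^3)$. For
$\eps=0$ we get $(6;2^4,1^{10})$, $(7;3,2^6,1^6)$, $(8;4,2^9,1^2)$ and
$(8;3^2,2^9)$.

\emph{Case $m\ge3$, $c=0$.} Then $m_2=m$ and $b=m_1-m\in\{0,1\}$. The cubic
through the first nine points has genus one, so its degree in $\PP^5$ satisfies
\[2b+\sum_{i=4}^9(m-m_i)=\eps+\sum_{i\ge10}m_i\ge3.\]
Hence $m_9<m$ and $\sigma\ge m_9(3-2b)+(m-m_9)(3-\eps)$. Now \eqref{noether} gives
\[10\ge3m+2b(m-m_9)+\eps(m_9+1),\]
so $m=3$, $b=\eps=0$ and $\sigma=10$. We get $(9;3^6,2^4,1)$ and
$(9;3^7,2,1^4)$.

Three of these classes are not in Table \ref{table}. They have $\eps=0$, and each
is a sum of two classes with $h^0\ge2$:
\begin{align*}
(8;4,2^9,1^2)&=(4;2,1^9,1,0)+(4;2,1^9,0,1),\\
(8;3^2,2^9)&=(4;2,1,1^9)+(4;1,2,1^9),\\
(9;3^7,2,1^4)&=(3;1^7,1,0^4)+(6;2^7,1,1^4).
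\end{align*}
Such a decomposition puts $S$ on a quadric of rank at most four, whereas
$h^0(\II_S(2))=\eps=0$. This leaves exactly the classes of Table \ref{table}.

\section{An explicit description of $\CC_{36}$}\label{scrolls}

\subsection{A determinantal threefold}
Let $M(z)$ be a general $3\times3$ matrix of linear forms on $\PP^5$. The cubic
$\{\det M=0\}$ is singular exactly along the elliptic sextic $D$ where $M$ has
rank one, and $z\mapsto\ker M(z)$ embeds $D$ as a cubic in the dual plane. Put
$u(t)=(1,t,t^2)^T$ and
\[Y=\{(t,z)\in\PP^1\times\PP^5: M(z)u(t)=0\}.\]
Let $\nu\colon Y\to\PP^5$ be the projection, and $P_t\subset Y$ the plane over
$t$. A general map $\OO_{\PP^1}(-2)^3\to\OO_{\PP^1}^6$ has cokernel $\OO(2)^3$.
Hence $Y\cong\PP^1\times\PP^2$, with $\nu^*\OO(1)=\OO(2,1)$.

For $z\in D$, the line $\ker M(z)$ meets the conic $u(\PP^1)$ twice. So
$C=\nu^{-1}(D)$ is a double cover $\pi\colon C\to D$, with involution $\iota$. It
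is ramified at the six points $p_j=(t_j,z_j)$ where the line is tangent to the
conic. For general $M$, the curve $C$ is smooth of genus $4$ and the $t_j$ are
distinct and finite. The map $\nu$ is injective off $C$ and is an immersion off
the $p_j$. Its two branches over any other point of $D$ meet
scheme-theoretically in $D$.

The curve $C$ is the degeneracy scheme of the map
$\OO^3/\OO(-2,0)=\OO(1,0)^2\to\OO(2,1)^3$ induced by $M$. This gives the
Hilbert--Burch resolution
\begin{equation}\label{HB}
0\to\OO(-3,-3)^2\to\OO(-2,-2)^3\to\II_{C/Y}\to0,
\end{equation}
and shows that $\OO(a,b)$ has degree $3a+6b$ on $C$.

\begin{Lem}\label{threefold}
\begin{enumerate}
\item[(a)] Restriction from $Y$ to $C$ is bijective on sections of $\OO(5,1)$ and
of $\OO(1,2)$.
\item[(b)] Linear forms on $P_t$ restrict bijectively to the length three scheme
$C\cap P_t$.
\item[(c)] A section of $\OO(6,3)$ whose restriction to $C$ is pulled back from
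$D$ equals $\nu^*F$ for a cubic form $F$, unique modulo $\det M$.
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{HB}, the sheaves $\II_{C/Y}(5,1)$, $\II_{C/Y}(1,2)$ and
$\II_{C\cap P_t/P_t}(1)$ have no cohomology. This gives (a) and (b).

A general $\PP^3$ cuts $\{\det M=0\}$ in a smooth cubic surface, which
$z\mapsto\ker M(z)$ blows down to $\PP^2$. It cuts $\nu(Y)$ in a curve of class
$2L$. The class $3H-2L$ has degree $-1$ on the nef class $2H-L$, so it is not
effective. Thus $\det M$ is the only cubic vanishing on $\nu(Y)$, and the forms
$\nu^*F$ span a space of dimension $55$. The sections described in (c) include
these, and by \eqref{HB} they form a space of dimension at most
$h^0(\II_{C/Y}(6,3))+h^0(\OO_D(3))=37+18=55$.
\end{proof}

\subsection{The family of pairs}
Choose a general divisor $x=x_1+\dots+x_7$ on $D$. Then choose general divisors
\[G\in|\Lambda|,\quad \Lambda=\OO_C(5,1)(-\pi^*x),\qquad\text{and}\qquad
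y\in|\OO_D(3)(-x-\pi_*G)|,\]
of degrees $7$ and $4$. Both linear systems have dimension $3$. By Lemma
\ref{threefold}(a), there are sections $r$ of $\OO(5,1)$ and $s$ of $\OO(1,2)$
with
\[\operatorname{div}(r|_C)=G+\pi^*x,\qquad
\operatorname{div}(s|_C)=\iota G+\pi^*y.\]
The sum of these divisors is $\pi^*(x+\pi_*G+y)$. By Lemma \ref{threefold}(c),
$rs=\nu^*F$ for some cubic form $F$. We put
\[R=\{r=0\}\subset Y,\qquad X=\{F=0\}.\]

Let $B$ be the family of all these choices. It is unirational. Indeed, seven
general points of $D$ give rank one matrices $a_i\otimes b_i$ which span the
space of matrices $M(z)$ and, after scaling, satisfy $\sum a_i\otimes b_i=0$. For
given $a_i\in\C^3$ this equation is linear in the $b_i$. So the tuples
$(M,x_1,\dots,x_7)$ are dominated by a rational variety. Then $r$ ranges over a
vector space of dimension $4$, and $F$ over one of dimension $5$.

We record the generality of $G$. As $x$ varies, $\Lambda$ runs through a
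translate of the elliptic curve $\pi^*\Pic^0(D)$. This translate is not contained
in the genus four curve $K_C+C\subset\Pic^7(C)$. So the general $\Lambda$ is base
point free and, having prime degree, maps $C$ birationally into $\PP^3$. It
follows that $G$ is reduced and avoids any prescribed finite set. Moreover, no
two points of $G$ lie in a fibre of $\pi$ or of $C\to\PP^1$. For such pairs of
points move in one parameter, and all but finitely many of them impose two
conditions on $|\Lambda|$. Note also that for fixed $M$ the divisors $G$ form a
family of dimension $4$.

\begin{Lem}\label{smooth}
For a general member of $B$, the map $R\to\PP^5$ is a nodal surface, namely a
scroll of degree $9$ with $\delta=7$, and $X$ is smooth along it.
\end{Lem}

\begin{proof}
Fix $M$, $G$, $y$ and $s$, and let $x$ vary in its linear system. Then $r$ varies
in a vector space $U\cong H^0(\OO_D(x))$, and $F$ in the vector space $W$ of cubic
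forms with $\nu^*F\in sU$.

The scheme $C\cap P_t$ embeds in $D$, and sections of $\OO_D(x)$ take arbitrary
values on it. By Lemma \ref{threefold}(b), $U|_{P_t}$ consists of all linear
forms vanishing on $G\cap P_t$, which is empty or a point. Hence the base locus
of $U$ is $G$. At $g\in G$, the curve $C$ is transverse to $P_t$, and the
derivative of $r$ along $C$ can be prescribed independently of $r|_{P_t}$. So the
differentials $dr(g)$, for $r\in U$, span $T_g^*Y$.

Since $\dim U|_{P_t}\ge2$ for all $t$, a general $r$ vanishes on no plane $P_t$.
Thus $R$ is a $\PP^1$-bundle over $\PP^1$, of degree $(5,1).(2,1)^2=9$. It meets
$C$ transversally in $G+\pi^*x$ and avoids the $p_j$. So $\nu|_R$ is an immersion
whose only double points are the $x_i$, and these are transverse.

The divisor $x+\pi_*G+y$ of $F|_D$ is reduced, so $X$ is smooth along $X\cap D$.
It is also smooth at the image of any point of $R$ where $s\ne0$, because
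$d(rs)\ne0$ there. It remains to treat points $w\in\Sigma\setminus C$, where
$\Sigma=\{s=0\}$. For this, consider the linear conditions
\begin{equation}\label{conditions}
r(w)=0,\qquad dF(\nu(w))=0
\end{equation}
on $F\in W$. They have rank at least $2$, since the first is nontrivial and
$\det M$ satisfies the first but not the second. We claim that they have rank at
least $3$ on a dense open subset of $\Sigma$. A dimension count then shows that
the general $F$ satisfies \eqref{conditions} for no $w$.

For $g\in G$ we have $s(g)\ne0$ and $d(\nu^*F)(g)=s(g)\,dr(g)$. So $F\mapsto dF$
has rank at least $3$ at $\nu(g)=\nu(\iota g)$. By semicontinuity, it suffices to
show that every component of $\Sigma$ meets $\iota G$. A component missing
$\iota G$ meets $C$ in at most the eight points of $\pi^*y$, so it has type
$(1,0)$ or $(0,1)$. In both cases it contains points over three distinct points
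of $y$. But any three points of $y$ are general on $D$, and no divisor of either
type contains three general points of $C$.
\end{proof}

\subsection{The normal bundle}
Let $\alpha\colon R\to\PP^1$ be the ruling, and let $\QQ\subset\OO_{\PP^1}^6$ be
the bundle of linear forms vanishing on its lines. The forms $M(z)u(t)$ and $r$
give an exact sequence
\begin{equation}\label{Q}
0\to\OO(-2)^3\to\QQ\to\OO(-3)\to0.
\end{equation}

\begin{Lem}\label{vanishing}
For a general member of $B$, the scroll $R$ satisfies $H^1(N(-3))=0$.
\end{Lem}

\begin{proof}
Differentiation in $t$ gives an exact sequence
\[0\to N^*(1)\to\alpha^*\QQ\to\OO_R(1)\otimes\alpha^*\Omega_{\PP^1}\to0.\]
It remains exact after applying $\alpha_*$, because sections that generate
$\OO(1)$ on a line span all its sections. So $R^1\alpha_*N^*(1)=0$, and
$\VV=\alpha_*N^*(1)$ has rank $2$ and degree $-9-5=-14$. Since
$\omega_R(3)=\OO_R(1)\otimes\alpha^*\OO(7)$, the space $H^1(N(-3))$ is dual to
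$H^1(\VV(7))$. By the splitting of $\VV$, it suffices to prove that
$H^0(\VV(5))=0$.

We first attach an invariant to $r$. Trivialize
$\OO(5,1)=\OO(3,0)\otimes\nu^*\OO(1)$ near the $p_j$, using the affine coordinate
$t$ and a linear form that vanishes at no $z_j$. At $p_j$, the function $t$ is a
local coordinate on $C$, and $dz=0$ along $C$. Put
\[c(r)=(c_1,\dots,c_6),\qquad c_j=\frac{d\log(r|_C)}{dt}(p_j).\]

\emph{The vectors $c(r)$ sweep out a set of dimension at least $4$.} Suppose that
$c(r_1)=c(r_2)$, and let $\psi=(r_1/r_2)|_C$. Then $d\psi(p_j)=0$, so
$\psi/\iota^*\psi-1$ vanishes to order at least $3$ at each $p_j$. The function
$\psi/\iota^*\psi$ has divisor $G_1+\iota G_2-G_2-\iota G_1$, and so has at most
$14<18$ poles. Hence it is constant. As $G_1$ and $\iota G_1$ are disjoint,
$G_1=G_2$. Thus $c(r)$ determines $G$, which depends on four parameters.

\emph{If $H^0(\VV(5))\ne0$, then $c(r)$ lies in a fixed set of dimension at most
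$3$.} A nonzero section is a polynomial $\varphi(t,z)$, linear in $z$ and of
degree at most $5$ in $t$, such that $\varphi$ and
$\varphi_t=\partial\varphi/\partial t$ vanish on $R$. On $Y$ we then have
\[\varphi=q(t)\,r,\qquad\varphi_t=l(t)\,r,\qquad q=q_2t^2+q_1t+q_0,\quad
\deg l\le1.\]
The polynomial $5\varphi-t\varphi_t$ has degree at most $4$ in $t$, so the
coefficient of $t$ in $l$ is $5q_2$. Differentiating $\varphi=qr$ along $C$ at
$p_j$ gives
\begin{equation}\label{six}
q(t_j)\,c_j=l(t_j)-q'(t_j)=3q_2t_j+\beta\qquad(j=1,\dots,6),
\end{equation}
where $\beta$ is a constant.

If $q=0$, then \eqref{six} gives $l=0$, so $\varphi$ and $\varphi_t$ vanish on
$Y$. Write $\varphi=a(t)M(z)u(t)$ with $a(t)$ a nonzero row vector. Then
$a(t)M(z)u'(t)$ vanishes on $P_t$. For general $t$, the three linear forms
$M(z)u'(t)$ on $P_t$ are therefore dependent and have a common zero. This is
impossible, since such a zero is one of the $p_j$.

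So $q\ne0$, and $(q_0:q_1:q_2:\beta)$ is a point of $\PP^3$. By \eqref{six} it
determines $c_j$, unless $q(t_j)=3q_2t_j+\beta=0$. This cannot happen for two
values of $j$, as it would give $q_2=0$ and then $q=0$. When it happens for one
value, one coordinate of $c(r)$ is free, but the point of $\PP^3$ lies in a
proper linear subspace. This proves the bound, and with it the lemma.
\end{proof}

It remains to count parameters. The threefolds $Y$ depend on $54-9-3=42$
parameters: the matrix $M$, up to row operations and reparametrization of
$\PP^1$. The scroll determines $Y$, because the subbundle $\OO(-2)^3$ in
\eqref{Q} is unique, and it determines $x$ as its set of nodes. So the pairs
depend on $42+7+3+4=56$ parameters. On the other hand,
$\chi(N)-\chi(\OO_R(3))=59-58=1$. By \eqref{self}, $[R]^2=25+14=39$, so
$\Delta=36$. Proposition \ref{criterion} now applies, and $k^2=1$ by Theorem
\ref{hassett}. We arrive at the following.

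\begin{Thm}\label{thirtysix}
The divisor $\CC_{36}$ is dominated by a unirational family of pairs $(R,X)$,
where $R$ is a rational scroll of degree $9$ with seven nodes.
\end{Thm}

\section{Unirationality of $\CC_d$ and of $\NN_d$}

Theorems \ref{ten} and \ref{thirtysix} give a dominant rational map from a
unirational variety to $\CC_d$ for each of the eleven values of $d$. This proves
Theorem \ref{main}. Together with Subsection \ref{polarizations}, they also prove
Theorem \ref{descriptions}.

For $d=14,26,38$, Hassett showed that $\NN_d$ is birational to $\CC_d$
\cite[Section 5.3]{Has}. Corollary \ref{K3} follows. Its cases $d=14$ and $d=38$
are originally due to Mukai \cite{Muk88,Muk92}, and the case $d=26$ to Nuer.

\end{document}
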